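# DOUBLY ALTERNATING PERMUTATIONS AND A CONJECTURE OF GESSEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We sort the permutations of size $n$ into classes according to their descent set and the descent set of their inverse. Gessel conjectured that no class is larger than that of the doubly alternating permutations. We prove this for every $n$ and find all cases of equality. The proof separates the two descent conditions with the Robinson-Schensted correspondence and then merges consecutive entries into single letters. We also extend the inequality to connected skew shapes and determine the asymptotic size of the largest class that is not alternating on both sides.

## 1. Introduction

The *signature* of a permutation $\sigma\in\mathcal S_n$ is the word $w_1\cdots w_{n-1}$ with $w_i=a$ if $\sigma(i)<\sigma(i+1)$ and $w_i=b$ otherwise. We say that such a word has *size* $n$, and that it is *alternating* if no two adjacent letters are equal. Let $\beta(w)$ be the number of permutations with signature $w$, and let

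$$N(v,w)=|\{\sigma\in\mathcal S_n:\ \sigma\text{ has signature }v\text{ and }\sigma^{-1}\text{ has signature }w\}|.$$

For $w=abab\cdots$, the number $\beta(w)$ is the Euler number $E_n$, and $D_n=N(w,w)$ counts the *doubly alternating* permutations.

A classical theorem of Niven [9] and de Bruijn [1] says that $\beta(w)\le E_n$, with equality only for the two alternating words. Springer [11] extended it to finite Coxeter groups, and Ehrenborg and Mahajan [3] found the maximum of $\beta$ among the words with a given number of runs. The numbers $N(v,w)$ were first studied by Foulkes [5, 6], and Stanley [13] found the generating function of $D_n$. In his survey [14], Stanley records the following two-sided version of the Niven-de Bruijn theorem.

**Conjecture 1.1** (Gessel). *For all words $v$ and $w$ of size $n$, we have $N(v,w)\le D_n$.*

As far as we know, the conjecture has remained open. The one-sided theorem can be proved by turning the tail of a permutation upside down, but this gives no control over the signature of the inverse.

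Our first step was suggested by Ouchterlony's enumeration of the 1234-avoiding doubly alternating permutations [10, Paper 1, Section 5]. Following Foulkes, he uses the Robinson-Schensted correspondence to put the two conditions on two separate tableaux. He then merges pairs of consecutive entries into single letters. For tableaux with at most three columns this is a bijection. Our second step is a similar merging, given by the Murnaghan-Nakayama rule, for arbitrary shapes and signatures. This merging is not bijective, but it gives a signed formula in terms of the one-sided numbers $\beta$, and this formula can be estimated.

Section 2 collects the facts we need, and the signed formula is proved in Section 3. In Section 4 we give a quantitative form of the Niven-de Bruijn theorem. Merged pairs give the largest error terms, and in Section 5 we show that most of these terms cancel. The conjecture is proved in Theorem 6.4, and the last section contains two extensions.

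## 2. Notation and basic facts

A *run* of a word is a maximal block of equal letters. It is *long* if it has at least two letters. A *defect* is an index $i$ with $w_i=w_{i+1}$, and $d(w)$ is the number of defects. We write $w^r$ for $w$ read backwards and $\bar w$ for $w$ with $a$ and $b$ interchanged.

For symmetric functions we follow [12, Chapter 7]. The *ribbon* of $w$ has cells $1,\dots,n$, where cell $i+1$ lies to the right of cell $i$ if $w_i=a$, and above it if $w_i=b$. Let $r_w$ be its skew Schur function. The empty word gives a single cell. We have the standard identities

$$r_ur_v=r_{uav}+r_{ubv},\qquad r_{w^r}=r_w,\qquad r_{\bar w}=\omega r_w,\qquad \langle r_w,p_1^n\rangle=\beta(w). \tag{1}$$

The coefficient of $s_\lambda$ in $r_w$ is the number of standard tableaux of shape $\lambda$ with descent set $\{i:w_i=b\}$. The two Robinson-Schensted tableaux of $\sigma$ have the descent sets of $\sigma^{-1}$ and $\sigma$. This gives the following theorem, see [5] or [12, Section 7.23].

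**Theorem 2.1** (Foulkes). $N(v,w)=\langle r_v,r_w\rangle$.

In particular, $N(w,w)$ is unchanged if $w$ is replaced by $w^r$ or $\bar w$. The Cauchy-Schwarz inequality reduces our problem to the diagonal.

**Corollary 2.2.** $N(v,w)^2\le N(v,v)\,N(w,w)$.

For a partition $\mu$ of $n$, put $\chi^w(\mu)=\langle r_w,p_\mu\rangle$. The power sums are orthogonal and $\langle p_\mu,p_\mu\rangle=z_\mu$. Hence

$$N(w,w)=\sum_{j=0}^{n-1}L_j(w),\qquad\text{where}\quad L_j(w)=\sum_{\ell(\mu)=n-j}\frac{\chi^w(\mu)^2}{z_\mu}. \tag{2}$$

The first term is $L_0(w)=\beta(w)^2/n!$. Throughout the paper we put

$$B_m=\frac{E_m^2}{m!}.$$

## 3. Merging consecutive entries

A composition $\gamma=(\gamma_1,\dots,\gamma_\ell)$ of $n$ cuts the ribbon of $w$ into $\ell$ blocks of consecutive cells. Merging each block into one cell deletes the letters inside the blocks. What remains is the word $w|\gamma$ of size $\ell$, formed by the letters in positions $\gamma_1,\ \gamma_1+\gamma_2,\dots,\gamma_1+\dots+\gamma_{\ell-1}$. In this way the compositions with $n-j$ parts correspond to the ways of deleting $j$ letters.

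Let $\varepsilon(w,\gamma)=(-1)^k$, where $k$ is the number of deleted letters equal to $b$, and let $\Pi(\gamma)=\gamma_1\cdots\gamma_\ell$.

The next lemma is closely related to the power sum expansions of noncommutative ribbon functions in [7]. When all parts of $\mu$ are equal, the same contraction appears in the work of Elizalde and Troyka [4].

**Lemma 3.1.** *The number $\chi^w(\mu)$ is the average of $\varepsilon(w,\gamma)\beta(w|\gamma)$ over the distinct rearrangements $\gamma$ of $\mu$.*

*Proof.* Let $\ell=\ell(\mu)$, and write $\mu_\tau=(\mu_{\tau(1)},\dots,\mu_{\tau(\ell)})$ for $\tau\in\mathcal S_\ell$. The Murnaghan-Nakayama rule [12, Section 7.17] says that, for every $\tau$, the number $\chi^w(\mu)$ is the sum of $(-1)^{\mathrm{ht}(T)}$ over the border strip tableaux $T$ of type $\mu_\tau$ on the ribbon.

The border strips in a ribbon are its blocks of consecutive cells. Reading the labels of the strips along the ribbon gives a permutation $\sigma\in\mathcal S_\ell$, and the block sizes are then $\gamma=\mu_{\tau\sigma}$. The tableau condition is that $\sigma$ has signature $w|\gamma$, and the sign is $\varepsilon(w,\gamma)$. Summing over $\tau$ and putting $\kappa=\tau\sigma$, we get

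$$\ell!\,\chi^w(\mu)=\sum_{\kappa\in\mathcal S_\ell}\varepsilon(w,\mu_\kappa)\,\beta(w|\mu_\kappa).$$

Each rearrangement of $\mu$ occurs equally often in this sum. $\square$

The number of rearrangements of $\mu$ is $\ell!\,\Pi(\mu)/z_\mu$. Since the square of an average is at most the average of the squares, we obtain:

**Corollary 3.2.** *If $\mu$ has $\ell$ parts and $\gamma$ runs over its distinct rearrangements, then*

$$\frac{\chi^w(\mu)^2}{z_\mu}\le\sum_\gamma\frac{\beta(w|\gamma)^2}{\ell!\,\Pi(\gamma)}.$$

Suppose that $w$ is alternating and all parts of $\mu$ are odd. Then every $w|\gamma$ is alternating and every sign equals $(-1)^{(n-\ell)/2}$. This recovers Foulkes' evaluation $\chi^w(\mu)=\pm E_\ell$ from [6]. Keeping only $\mu=(1^n)$ and $\mu=(3,1^{n-3})$ in (2), we find for $n\ge3$ that

$$D_n\ge B_n+Y_n,\qquad\text{where}\quad Y_n=\tfrac13(n-2)B_{n-2}. \tag{3}$$

For small $n$ we use the exact values, which follow from [6, 13].

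| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $E_n$ | 1 | 1 | 2 | 5 | 16 | 61 | 272 | 1385 | 7936 | 50521 | 353792 |
| $D_n$ | 1 | 1 | 1 | 2 | 3 | 8 | 19 | 64 | 213 | 880 | 3717 |

## 4. Words with defects

In this section we show that every defect costs a constant factor. Define

$$\rho_0=1,\qquad \rho_d=\frac{11}{16}\Big(\frac{26}{35}\Big)^{d-1}\quad(d\ge1).$$

We work with volumes, as do Ehrenborg, Levin and Readdy [2]. For a word $u$ with $k$ letters, let $f_u(y)$ be the volume of the set of points $(x_1,\dots,x_k)\in[0,1]^k$ such that $(x_1,\dots,x_k,y)$ has signature $u$. Thus

$$f_\emptyset=1,\qquad f_{ua}(y)=\int_0^yf_u,\qquad f_{ub}(y)=\int_y^1f_u.$$

All functions below are polynomials that are positive on $(0,1)$, and monotonicity is meant in the weak sense. Write $f\succeq g$ if $f/g$ is increasing on $(0,1)$. Put

$$A_t(y)=1-(1-y)^{t+1},\qquad R(F,G)=\frac{\int_0^1F(y)G(1-y)\,dy}{\int_0^1F(y)G(y)\,dy}.$$

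**Lemma 4.1.**

(i) *If $u$ ends with $a$ and has no run longer than $t$, then $f_u\succeq A_t$.*

(ii) *If $u$ ends with $a^s$, where $s\ge1$, then $f_u\succeq y^{s-1}$.*

(iii) *If $F_0$ and $G_0$ are increasing, $F\succeq F_0$ and $G\succeq G_0$, then $R(F,G)\le R(F_0,G_0)$.*

*Proof.* Both integral operators preserve $\succeq$. Indeed, $\int_0^yf/\int_0^yg$ and $\int_y^1f/\int_y^1g$ are weighted means of $f/g$ over $(0,y)$ and $(y,1)$, so they increase if $f/g$ does. Note also that $f_u\succeq1$ whenever $u$ is empty or ends with $a$. Integrating $s-1$ times gives (ii).

For (i), write $u=u'b^sa$, where $0\le s\le t$ and $u'$ is empty or ends with $a$. Then $f_{u'b^s}\succeq(1-y)^s\succeq(1-y)^t$, and one more integration gives the claim.

For (iii), the function $\varphi=F/F_0$ is increasing and $\psi(y)=G(1-y)/G(y)$ is decreasing. Take expectations with respect to the probability density proportional to $F_0G$. Chebyshev's integral inequality gives

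$$R(F,G)=\frac{\mathbb E[\varphi\psi]}{\mathbb E[\varphi]}\le\mathbb E[\psi]=R(F_0,G).$$

Since $R$ is symmetric, we may now replace $G$ by $G_0$ in the same way. $\square$

**Proposition 4.2.** *Every word $w$ of size $n$ satisfies $\beta(w)\le\rho_{d(w)}E_n$.*

*Proof.* Suppose that $w=uv$, where $u$ ends with $a$ and $v$ begins with $a$. The word $u\bar v$ has one defect fewer than $w$. Let $y$ be the coordinate between $u$ and $v$. The coordinates to its right fill the volume $f_{v^r}(1-y)$ for the word $v$, and $f_{v^r}(y)$ for the word $\bar v$. Therefore

$$\frac{\beta(uv)}{\beta(u\bar v)}=R(f_u,f_{v^r}). \tag{4}$$

By induction on $d(w)$, it suffices to find a defect at which this ratio is at most $11/16$ if $d(w)=1$, and at most $26/35$ otherwise. Replacing $w$ by $\bar w$ if necessary, we may assume that the chosen defect is $aa$. We apply Lemma 4.1 in three cases.

**One defect.** Both $u$ and $v$ are alternating, so the ratio is at most

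$$R(A_1,A_1)=\frac{1/3+1/30}{1/3+1/5}=\frac{11}{16}.$$

**No run longer than two.** Choose the first defect. Then $u$ is alternating, and the ratio is at most

$$R(A_1,A_2)=\frac{5/12+1/60}{5/12+1/6}=\frac{26}{35}.$$

**A longest run of length $t\ge3$.** Cut after the first letter of this run. The ratio is at most

$$R(A_t,y^{t-2})=\frac{t+1}{2t}\left(1-\binom{2t}{t-1}^{-1}\right)^{-1}\le\frac23\cdot\frac{15}{14}<\frac{26}{35}.\qquad\square$$

From now on let $\theta=\rho_1^2=121/256$. For fixed $n$, put

$$W_j=B_{n-j}\sum_{\ell(\gamma)=n-j}\frac1{\Pi(\gamma)}=\frac{c(n,n-j)\,E_{n-j}^2}{n!},\qquad W_{\ge4}=\sum_{j\ge4}W_j.$$

Here $\gamma$ runs over compositions of $n$, and $c(n,\ell)$ is the number of permutations in $\mathcal S_n$ with $\ell$ cycles.

**Corollary 4.3.** *We have $L_j(w)\le W_j$ for every word $w$. If $n\ge6$ and $w$ is not alternating, then*

$$L_2(w)\le\theta W_2+\tfrac{45}{64}B_{n-2},\qquad L_3(w)\le\theta W_3+\tfrac{135}{512}(n-2)B_{n-3},$$

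*and the term of $L_2(w)$ with $\mu=(3,1^{n-3})$ is at most $\theta Y_n+\frac{45}{64}B_{n-2}$.*

*Proof.* By Proposition 4.2, a composition $\gamma$ with $n-j$ parts contributes at most $B_{n-j}/\Pi(\gamma)$ in Corollary 3.2. This proves the first claim. The contribution is at most $\theta B_{n-j}/\Pi(\gamma)$ unless $w|\gamma$ is alternating. Since $\Pi(\gamma)\ge j+1$, each such exception adds at most $(1-\theta)B_{n-j}/(j+1)$.

We count the exceptions when $d=d(w)\ge1$. The word has $m=n-1-d$ runs, and the product of their lengths is at most $2^d$. An alternating subword takes at most one letter from each run. If it arises by deleting $j$ letters, it therefore misses exactly $j-d$ runs. It also misses an even number of runs between any two of its consecutive letters.

If $j-d=1$, the missed run is thus the first or the last. If $j-d=2$, the missed runs are either neighbours or the first and the last, which gives $m$ choices. Hence there are at most $4$ exceptions for $j=2$, and at most $\max(8,2(n-2))=2(n-2)$ for $j=3$. The stated bounds follow. $\square$

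## 5. Removing a pair

For large $n$ we have $W_1\sim(\pi^2/8)B_n$, so the bound $L_1\le W_1$ is too weak. We must use the signs.

Let $\partial$ be the adjoint of multiplication by $p_2$. By the Murnaghan-Nakayama rule, $\partial$ removes a domino from the inner boundary of a skew shape in all possible ways. The sign is $+$ for a horizontal domino and $-$ for a vertical one. In a ribbon, cells $i$ and $i+1$ can be removed unless $w_{i-1}=a$ or $w_{i+1}=b$. Using (1), we see that $\partial r_w$ is the sum of the following contributions, taken with sign $+$ if $e=a$ and $-$ if $e=b$:

- $r_{uav}+r_{ubv}$, for each factorisation $w=u\,bea\,v$;
- $r_v$, if $w=ea\,v$;
- $r_u$, if $w=u\,be$.

**Lemma 5.1.** *Let $w$ have size at least three and $d$ defects. Then $\partial r_w=\sum_vm_vr_v$, where each $v$ has at most $d$ defects and*

$$\sum_v|m_v|\,\rho_{d(v)}\le(2d+1)\rho_d.$$

*Proof.* Since $\partial\omega=-\omega\partial$, we may assume that $w$ begins with $a$. Each long run then gives exactly one contribution. For a run of $a$'s it comes from the factor $baa$ at its beginning, or from the prefix $aa$. For a run of $b$'s it comes from the factor $bba$ at its end, or from the suffix $bb$. The only other possible contribution comes from a suffix $ba$.

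In a factorisation $w=u\,bea\,v$ the word $u$ is nonempty, and

$$d(uav)=\begin{cases}d&\text{if $u$ ends with }a,\\ d-2&\text{if $u$ ends with }b,\end{cases}\qquad d(ubv)=\begin{cases}d&\text{if $v$ begins with }b,\\ d-1&\text{if $v$ is empty},\\ d-2&\text{if $v$ begins with }a.\end{cases}$$

The words coming from a prefix or suffix also have $d$, $d-1$ or $d-2$ defects. Define the *cost* of a term with $d'$ defects to be $\rho_{d'}/\rho_d$. It is $1$ if $d'=d$, and it is always at most $\frac{16}{11}\cdot\frac{35}{26}<2$.

We first cancel some pairs of terms. If $w=u\,bbaa\,v$, the factors $bba$ and $baa$ give $r_{ubav}$ with opposite signs. If $w=u\,bba$, the factor $bba$ and the suffix $ba$ give $r_{ub}$ with opposite signs. These pairs are disjoint. The remaining terms have the following costs.

- A run of length at least three gives at most two terms, of total cost at most $4$.
- An initial run $aa$ or a final run $bb$ gives one term, of cost at most $2$.
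- Any other run of length two gives at most two terms, each of cost $1$. The only exception is a final run $aa$, where the total cost is at most $3$.
- A suffix $ba$ whose term was not cancelled is part of a suffix $aba$, and has cost $1$.

The total is at most $2$ for each defect, plus $1$ if $w$ ends with $aa$ or $aba$. $\square$

Applying the lemma $j$ times, and then Proposition 4.2, gives:

**Corollary 5.2.** *If $w$ has size $n>2j$ and $d$ defects, then*

$$|\chi^w(2^j,1^{n-2j})|\le(2d+1)^j\rho_d\,E_{n-2j}.$$

## 6. The largest class

We begin with the smallest sizes.

**Lemma 6.1.** *If $4\le n\le7$ and $w$ is not alternating, then $N(w,w)<D_n$.*

*Proof.* If $w$ has at most two runs, then $r_w$ is the Schur function of a hook, and $N(w,w)=1$. This covers $n=4$. In general $N(w,w)$ depends only on the sequence of run lengths, up to reversal. The remaining cases are listed below in the form (run lengths): $N(w,w)$.

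| $n$ | $D_n$ | Non-alternating words with at least three runs |
|---|---|---|
| 5 | 3 | (211): 2, (121): 2 |
| 6 | 8 | (2111): 3, (1211): 4, (311): 2, (131): 2, (221): 2, (212): 3 |
| 7 | 19 | (21111): 9, (12111): 9, (11211): 12, (3111): 3, (1311): 4, (2211): 4, (2121): 5, (2112): 3, (1221): 5, (411): 2, (141): 2, (321): 2, (312): 3, (231): 2, (222): 3 |

Each value is the sum of the squares of the Schur coefficients of $r_w$, which are found from (1) and Pieri's rule. For example, the largest value comes from

$$r_{abaaba}=h_{322}-2h_{52}+h_7=s_{52}+s_{511}+2s_{43}+2s_{421}+s_{331}+s_{322}.\qquad\square$$

For large sizes we need some numerical estimates. Write $(n)_j=n(n-1)\cdots(n-j+1)$.

**Lemma 6.2.** *Let $n\ge12$ and $1\le j\le n-2$. Then*

(i) $B_{n-j}\le 2.48^jB_n/(n)_j$ *and* $B_{n-2}\ge6.08\,B_n/(n)_2$;

(ii) $W_j\le2.48^jB_n/j!$;

(iii) $W_2\le0.7688\,\frac{n-2}{n-1}B_n$, $\ W_3\le0.3178\,B_n$ *and* $W_{\ge4}\le0.186\,B_n$.

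*Proof.* We use the classical formula (see [14])

$$\frac{E_m}{m!}=2\Big(\frac2\pi\Big)^{m+1}\eta_m,\qquad \eta_m=\sum_{k\ge0}\frac{(-1)^{k(m+1)}}{(2k+1)^{m+1}}.$$

It gives

$$\frac{B_{n-j}}{B_n}=\frac{(\pi^2/4)^j}{(n)_j}\Big(\frac{\eta_{n-j}}{\eta_n}\Big)^2.$$

We have $\eta_2<\eta_3<1.015$, $\eta_m<1.0015$ for $m\ge4$, and $|\eta_m-1|<10^{-5}$ for $m\ge10$. Since $j\ge9$ when $n-j\le3$, the last factor is always at most $1.005^j$. Now (i) follows from $1.005\,\pi^2/4<2.48$ and $(\pi^2/4)^2>6.088$.

Put $\ell=n-j$. The sum of $1/\Pi(\gamma)$ in the definition of $W_j$ is the coefficient of $z^j$ in $(1+z/2+z^2/3+\cdots)^\ell$. Since $\frac1{k+1}\le4^{-k}\binom{2k}k$, it is at most the coefficient of $z^j$ in $(1-z)^{-\ell/2}$. Thus

$$\frac{W_j}{B_n}\le\frac{1.24^j}{j!}\prod_{i=0}^{j-1}\frac{\ell+2i}{\ell+i+1}.$$

Every factor is less than $2$, which gives (ii). The first two factors have product $\ell/(\ell+1)$, and the first three have product less than $1$. This gives the bounds on $W_2$ and $W_3$.

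The factors increase with $i$, and the last one is $(n+j-2)/n\le(j+10)/12$. Also $W_{n-1}=1/n<10^{-4}B_n$. Hence

$$\frac{W_{\ge4}}{B_n}\le\frac{1.24^4}{4!}\cdot\frac76+\frac{1.24^5}{5!}\Big(\frac54\Big)^2+\frac{1.24^6}{6!}\Big(\frac43\Big)^3+\frac18\sum_{j\ge7}\frac{2.48^j}{j!}+10^{-4}.$$

This is less than $0.1150+0.0382+0.0120+0.0204+0.0001<0.186$. $\square$

**Proposition 6.3.** *If $n\ge8$ and $w$ is not alternating, then $N(w,w)<D_n$.*

*Proof.* Put

$$\begin{aligned}
K&=\tfrac{45}{64}B_{n-2}+\theta W_3+\tfrac{135}{512}(n-2)B_{n-3}+W_{\ge4},\\
H_1&=\theta\big(B_n+\tfrac92B_{n-2}+\tfrac{81}8B_{n-4}+Y_n\big),\\
H_2&=\rho_2^2\big(B_n+\tfrac{25}2B_{n-2}\big)+\theta W_2.
\end{aligned}$$

We first show that

$$N(w,w)\le K+\max(H_1,H_2). \tag{5}$$

Let $d=d(w)$. Proposition 4.2 and Corollary 5.2 give

$$L_0(w)+L_1(w)\le\rho_d^2\big(B_n+\tfrac12(2d+1)^2B_{n-2}\big). \tag{6}$$

Suppose that $d=1$. By Corollary 5.2, the partition $(2,2,1^{n-4})$ contributes at most $\frac{81}8\theta B_{n-4}$ to (2). We bound the term with $\mu=(3,1^{n-3})$, and all $L_j$ with $j\ge3$, by Corollary 4.3. The total is $K+H_1$.

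Suppose that $d\ge2$. We have $B_{n-2}\le B_n/9$, by the values of $E_n$ for $n\le11$ and by Lemma 6.2 for $n\ge12$. Increasing $d$ by one therefore multiplies the bracket in (6) by at most $67/43$ if $d=2$, and by at most $81/49$ if $d\ge3$. Both numbers are less than $(35/26)^2$, so the right side of (6) is largest for $d=2$. Corollary 4.3 now gives the total $K+H_2$. This proves (5).

**The case $8\le n\le11$.** We evaluate (5) directly. The decimal entries below are rounded upwards.

| $n$ | $B_n$ | $W_2$ | $W_3$ | $W_{\ge4}$ | $K$ | $H_1$ | $H_2$ | Bound (5) | $D_n$ |
|---|---|---|---|---|---|---|---|---|---|
| 8 | 47.58 | 29.72 | 12.45 | 5.95 | 18.9 | 43.4 | 43.4 | 62.3 | 64 |
| 9 | 173.56 | 111.32 | 46.52 | 22.19 | 64.1 | 139.7 | 145.8 | 209.9 | 213 |
| 10 | 703.37 | 459.90 | 192.67 | 90.55 | 246.1 | 518.4 | 556.0 | 802.1 | 880 |
| 11 | 3135.75 | 2082.68 | 872.21 | 405.33 | 1052.6 | 2167.7 | 2368.2 | 3420.8 | 3717 |

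**The case $n\ge12$.** Put $x=1/(n)_2\le1/132$. Then $\frac{n-2}{n-1}\le1-12x$ and $1/(n)_4\le x/90$. Lemma 6.2 gives

$$\begin{aligned}
K&\le(0.337+8.35x)B_n,\\
H_1&\le(0.473+15.1x)B_n+\theta Y_n,\\
H_2&\le(0.625+15.7x)B_n,
\end{aligned}$$

and also $Y_n\ge20.2xB_n$. It follows that

$$K+H_1\le(0.81+23.45x)B_n+\theta Y_n<B_n+Y_n$$

and

$$K+H_2\le(0.962+24.05x)B_n<(1+20.2x)B_n\le B_n+Y_n.$$

By (3), both are less than $D_n$. $\square$

We can now prove Gessel's conjecture.

**Theorem 6.4.** *For all words $v$ and $w$ of size $n$,*

$$N(v,w)\le D_n.$$

*For odd $n\ge5$, equality holds if and only if both words are alternating. For even $n\ge4$, it holds if and only if they are the same alternating word.*

*Proof.* For $n\le3$ every $r_w$ is a single Schur function, so $N(v,w)\le1=D_n$.

For $n\ge4$ the inequality follows from Corollary 2.2, Lemma 6.1 and Proposition 6.3. They also show that equality holds exactly when both words are alternating and $r_v=r_w$. For odd $n$ the two alternating words are reverses of each other, so their ribbon functions agree. For even $n$ the functions differ, since the rule for $\partial$ gives $\chi^w(2,1^{n-2})=E_{n-2}$ for $w=ab\cdots ba$, and $-E_{n-2}$ for $\bar w$. $\square$

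## 7. Skew shapes and the remaining classes

For two skew shapes $S$ and $T$, the number $\langle s_S,s_T\rangle$ counts Zelevinsky's pictures between them [15]. Equivalently, it counts the tableaux of shape $S$ that have a companion of shape $T$, in the sense of [10, Paper 3]. Theorem 6.4 gives the maximum of this number over connected shapes.

**Corollary 7.1.** *If $S$ and $T$ are edge-connected skew shapes with $n$ cells, then $\langle s_S,s_T\rangle\le D_n$. For $n\ge4$, equality requires both shapes to be ribbons of alternating words. In particular, the Littlewood-Richardson coefficients of a connected shape $\lambda/\mu$ with $n$ cells satisfy*

$$\sum_\nu(c^\lambda_{\mu\nu})^2\le D_n.$$

*Proof.* We use a standard comparison with ribbons, see for example [8]. Slide the rows of $S$ apart until consecutive rows share exactly one column. The result is the ribbon of some word $w$. Sliding keeps a filling semistandard and preserves its reading word, so the Littlewood-Richardson rule shows that $r_w-s_S$ is Schur positive. Hence $\langle s_S,s_S\rangle\le N(w,w)$.

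If $S$ is not a ribbon, then sliding increases the number of columns. This number is the degree of the skew Schur function in its first variable, so $s_S\ne r_w$ and the inequality is strict. Now apply the Cauchy-Schwarz inequality and Theorem 6.4. $\square$

Finally, we determine how far the other classes fall below the maximum.

**Proposition 7.2.** *As $n\to\infty$, we have*

$$N(v,w)=\frac{\beta(v)\beta(w)}{n!}+o(D_n),$$

*uniformly in $v$ and $w$. The maximum of $N(v,w)/D_n$ over the pairs that are not both alternating tends to*

$$1-\frac\pi2+\frac{\pi^2}8=0.6629\ldots$$

*Proof.* Fix $j\ge1$. Since $(2d+1)^j\rho_d$ is bounded in $d$, Corollary 5.2 shows that the partition $(2^j,1^{n-2j})$ contributes $O(B_{n-2j})$ to $L_j(w)$. The other partitions with $n-j$ parts have $O(n^{j-1})$ rearrangements in total, so by Corollary 3.2 they contribute $O(n^{j-1}B_{n-j})$. Thus $L_j(w)=O(B_n/n)$, uniformly in $w$.

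By Lemma 6.2(ii) and $W_{n-1}=1/n$, we may sum over $j$ to get $\sum_{j\ge1}L_j(w)=o(B_n)$, again uniformly. In particular $D_n\sim B_n$. The first claim follows by applying the Cauchy-Schwarz inequality to the terms of $\langle r_v,r_w\rangle$ with $\mu\ne(1^n)$.

It remains to find the limit of the largest value of $\beta(w)/E_n$ over non-alternating words. Words with at least two defects give at most $\rho_2<0.52$. After reversing and complementing if necessary, a word with one defect can be written $uv$ as in (4), with $v$ at least as long as $u$. Let $m$ be the size of $bav$. Since $f_{ba}=A_1/2$, Lemma 4.1 gives

$$\frac{\beta(uv)}{E_n}\le R(A_1,f_{v^r})=\frac{\beta(bav)}{E_m},$$

with equality for $u=ba$. By (1), we have $r_{bav}=r_br_v-r_\emptyset r_{bv}+r_{abv}$, and so

$$\beta(bav)=\binom m2E_{m-2}-mE_{m-1}+E_m.$$

As $n\to\infty$, also $m\to\infty$, and $\beta(bav)/E_m$ tends to $\pi^2/8-\pi/2+1$. $\square$

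By Springer's theorem [11], the largest descent classes of a finite Coxeter group come from the two-colourings of its diagram. This suggests the following question, which Theorem 6.4 answers in type $A$.

**Question 7.3.** *In a finite Coxeter group, is the number of elements with prescribed left and right descent sets largest when both sets equal a colour class of the diagram?*
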